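# A short proof that flat nonlocal free boundaries are $C^{1,\alpha}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ros-Oton and Weidner proved that flat free boundaries are $C^{1,\alpha}$, for $\alpha<s/2$, in the one-phase problem for a stable operator of order $2s$ with a Hölder continuous kernel. We give a short proof that uses no Harnack inequality and no boundary regularity theory for the linearized problem. That problem is handled with the Poisson formula for an interval. The proof needs no regularity of the kernel and gives every $\alpha<s$.

## 1. Introduction

Let $s\in(0,1)$. Let $K$ be measurable, even and homogeneous of degree $-n-2s$, with $0<\lambda\le K\le\Lambda$ on $\mathbb S^{n-1}$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$$Lu(x)=\int\big(2u(x)-u(x+h)-u(x-h)\big)K(h)\,dh,\qquad \|u\|_*=\int|u|\langle x\rangle^{-n-2s}dx,$$
$$\mathcal E(u,\zeta)=\iint\big(u(x)-u(y)\big)\big(\zeta(x)-\zeta(y)\big)K(x-y)\,dx\,dy .$$
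A function $u\ge0$ with $\|u\|_*<\infty$ and $u\in H^s_{\rm loc}(\Omega)$ is a *minimizer in $\Omega$* of the energy $\mathcal E(u,u)+|\{u>0\}|$ if
$$2\mathcal E(u,\zeta)+\mathcal E(\zeta,\zeta)+\int\big(\mathbf 1_{\{u+\zeta>0\}}-\mathbf 1_{\{u>0\}}\big)\ge0\tag{1.1}$$
for all $\zeta\in H^s(\mathbb R^n)$ with compact support in $\Omega$. Put $\Gamma=\Gamma(u)=\partial\{u>0\}$ and $d=\operatorname{dist}(\cdot,\Gamma)$.

**Theorem 1.** *There is $\delta=\delta(n,s,K)>0$ with the following property. Let $u$ be a minimizer in $B_2$ with $0\in\Gamma$. Suppose that for some unit vector $\nu$,*
$$\{x\cdot\nu\le-\delta\}\cap B_1\subset\{u=0\}\cap B_1\subset\{x\cdot\nu\le\delta\}.\tag{1.2}$$
*Then for every $\alpha\in(0,s)$, $\Gamma$ is a $C^{1,\alpha}$ graph in $B_\rho$, and*
$$\|u/d^s\|_{C^\alpha(\overline{\{u>0\}}\cap B_\rho)}\le C\|u\|_* .$$
*Here $\rho,C>0$ depend only on $n,s,K,\alpha$.*

We deduce this from a theorem on viscosity solutions. With $\mathrm B$ the Beta function, set
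$$\gamma=\mathrm B(1+s,1-s),\qquad m(p)=\gamma\,\mathrm B(1+s,s)\int_{\mathbb S^{n-1}}|p\cdot\theta|^{2s}K(\theta)\,d\theta .$$
Let $u\ge0$ be continuous in $\Omega$, with $\|u\|_*<\infty$. We call $u$ a *viscosity solution in $\Omega$* if:

- $Lu=0$ in $\{u>0\}\cap\Omega$ in the viscosity sense;
- whenever $z\in\Gamma\cap\Omega$, $\phi$ is smooth, $\phi(z)=0$, $\nabla\phi(z)\ne0$, and $\phi_+^s\le u$ (resp. $\ge u$) near $z$, we have $m(\nabla\phi(z))\le1$ (resp. $\ge1$).

For an affine function $\ell$ and an error $e\ge0$, we say that $u$ is *within $e$ of $\ell$* if
$$(\ell-e)_+\le u^{1/s}\le(\ell+e)_+ .$$

**Theorem 2.** *Given $\alpha\in(0,s)$ and $M>0$, there are $\varepsilon,\rho,C>0$, depending only on $n,s,K,\alpha,M$, with the following property. Let $u$ be a viscosity solution in $B_1$ with $0\in\Gamma$ and $\|u\|_*\le M$. Suppose $u$ is within $\varepsilon$ of $p\cdot x$ in $B_1$, where $m(p)=1$. Then $\Gamma$ is a $C^{1,\alpha}$ graph in $B_\rho$ with norm at most $C$, and $\|u/d^s\|_{C^\alpha(\overline{\{u>0\}}\cap B_\rho)}\le C$.*

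### Previous results

The problem was introduced for the fractional Laplacian by Caffarelli, Roquejoffre and Sire [CRS]. For that operator, $C^{1,\alpha}$ regularity of flat free boundaries is due to De Silva and Roquejoffre [DR] when $s=1/2$, and to De Silva, Savin and Sire [DSS] for all $s$. Both papers use the Caffarelli–Silvestre extension.

For general kernels the result is due to Ros-Oton and Weidner [RW1, Theorems 1.1 and 1.5]. They prove Theorems 1 and 2 for $\alpha<s/2$, assuming that $K$ is Hölder continuous on the sphere with exponent greater than $\max\{0,1-2s\}$. In Theorem 2 they also require the tail of $u$ to be close to that of a half-space solution, which implies our bound on $\|u\|_*$. To my knowledge, theirs is the only proof for general kernels. Later work concerns higher regularity; see [BRW], and [L] for the fractional Laplacian.

In the notation of [RW1], $A(\nu)=m(\nu)^{-1/2}$. The test functions there touch $u$ globally. A local test function can be modified away from the contact point to do so, so their solutions are solutions in our sense.

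### What is new

The main contribution is the proof. The weaker hypotheses and larger exponent come out of it at no extra cost.

| In [RW1] | Here |
|---|---|
| Compactness from a partial boundary Harnack inequality and domain variations | Upper and lower limits, which agree by a maximum principle (Lemma 5) |
| Boundary regularity for the linearized problem, imported from the separate paper [RW3] | A Liouville theorem, proved from the same lemma (Proposition 6) |
| Tail terms carried through two iterations | The pointwise inequality (2.3), at a nearly largest bad scale |
| Asymptotic expansions and barriers for minimizers | One use of the strong maximum principle (Lemma 9) |

The only results we quote are the classical linear facts (F1)–(F3) in Section 2, and the $C^s$ bound and nondegeneracy of minimizers in Section 5. Nothing from [RW1] or [RW3] is assumed.

Several ideas are borrowed. Linearization around a half-space solution follows De Silva [D]. The linearized problem, and the shear that makes its boundary condition normal, appear in [RW1]. Blow-up followed by a Liouville theorem for tangential differences follows Ros-Oton and Serra [RS]. The half-relaxed limits of Barles and Perthame, and sup-convolutions, are standard [CIL]. Lemma 3 is a version of the tangent plane computation in [FR, Appendix B].

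## 2. Tools

Fix $0<\alpha<\beta<s$, and set $t_+^{s-1}=0$ for $t\le0$. The rescalings $u_{z,r}(x)=r^{-s}u(z+rx)$ preserve minimizers and viscosity solutions.

The function $m$ is positive and $2s$-homogeneous away from $0$. It is $C^1$ there, because $|p\cdot\theta|^{2s-1}$ is uniformly integrable in $\theta$, locally uniformly in $p\neq0$.

Call $w$ *$L$-harmonic* in an open set $D$ if $\|w\|_*<\infty$, $w$ is continuous in $D$, and $\int wL\zeta=0$ for all $\zeta\in C_c^\infty(D)$. This property is linear. It passes to limits taken locally uniformly in $D$ and in $\|\cdot\|_*$.

**(F1)** Being $L$-harmonic is equivalent to solving $Lw=0$ in the viscosity sense [FR, Lemma 3.4.13].

**(F2)** If $w$ is $L$-harmonic in $B_1$, then $\|w\|_{C^s(B_{1/4})}\le C(\|w\|_{L^\infty(B_{1/2})}+\|w\|_*)$ [RS, Theorem 1.1(a)].

The cited statements concern bounded functions and allow a right-hand side. They apply after cutting off $w$, which produces a continuous right-hand side bounded by $C\|w\|_*$.

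**(F3)** In one dimension, $(-\Delta)^st_+^s=(-\Delta)^st_+^{s-1}=0$ for $t>0$, and $(-\Delta)^s(t(r-t))_+^s=c_s>0$ in $(0,r)$; see [FR]. Let $g$ be continuous on $[r,\infty)$, with $\int_r^\infty|g|\tau^{-1-2s}d\tau<\infty$. Extend it by $0$ for $t\le0$ and by
$$g(t)=\frac{\sin\pi s}{\pi}\int_r^\infty\Big(\frac{t(r-t)}{\tau(\tau-r)}\Big)^s\frac{g(\tau)}{\tau-t}\,d\tau\qquad(0<t<r).$$
Then $g$ is continuous and $(-\Delta)^sg=0$ in $(0,r)$. This is M. Riesz's Poisson formula; see [B, §2.3].

We use (F1) in the following form. Suppose $w$ is $L$-harmonic near $x$, $\Phi$ is $C^2$ near $x$ with $\|\Phi\|_*<\infty$, and $\Phi\ge w$ near $x$ with equality at $x$. Then
$$2\int(\Phi-w)(y)K(y-x)\,dy\le-L\Phi(x).\tag{2.1}$$
To see this, test with the function equal to $\Phi$ in a small ball around $x$ and to $w$ outside, and shrink the ball.

In polar coordinates, $L$ is a weighted average of one-dimensional fractional Laplacians along lines. Hence $L[g(x_n)]=c_K((-\Delta)^sg)(x_n)$ with $c_K>0$. For affine $\ell$, it also follows that $L((x_n)_+^{s-1}\ell)=0$ in $\{x_n>0\}$, and that
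$$L(\ell_+^s)=-\gamma^{-1}m(\nabla\ell)\,|\ell|^{-s}\mathbf 1_{\{\ell<0\}}\quad\text{where }\ell\ne0.\tag{2.2}$$
The constant comes from $\int_1^\infty(\tau-1)^s\tau^{-1-2s}d\tau=\mathrm B(1+s,s)$.

We will often use the inequality
$$|a_+^s-b_+^s|\le|b|^{s-1}|a-b|\qquad(a\in\mathbb R,\ b\ne0).\tag{2.3}$$
By homogeneity it suffices to take $b=\pm1$. For $b=1$, $a_+^s$ lies between $a$ and $1$. For $b=-1$, $a_+^s\le|a+1|$.

For smooth $\phi$, let $[\phi]$ be the least constant such that, for all $x$ and $h$,
$$|\phi(x+h)-\phi(x)-\nabla\phi(x)\cdot h|\le[\phi]\min\{|h|^2,|h|^{1+\beta}\}.$$

**Lemma 3.** *Let $[\phi]<\infty$, and let $\ell$ be the affine function tangent to $\phi$ at $x$.*

*(a) If $|\nabla\phi(x)|\ge c>0$, then $\int|\phi_+^s-\ell_+^s|(y)K(y-x)\,dy\le C[\phi]$. In particular, $|L(\phi_+^s)(x)-L(\ell_+^s)(x)|\le C[\phi]$ if $\phi(x)\neq0$.*

*(b) If $x_n>0$, then $|L((x_n)_+^{s-1}\phi)(x)|\le C[\phi]$.*

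*Proof.* If $l$ is affine and $|\nabla l|\ge c$, then $\int_{B_R(x)}|l|^{s-1}\le CR^{n+s-1}$ for every ball. Summing over dyadic shells gives
$$\int|l(x+h)|^{s-1}\min\{|h|^2,|h|^{1+\beta}\}K(h)\,dh\le C\sum_{R\in2^{\mathbb Z}}\min\{R^{1-s},R^{\beta-s}\}\le C.$$
For (a), use (2.3) and take $l=\ell$. For (b), subtract $(x_n)_+^{s-1}\ell$ and take $l=x_n$. ∎

## 3. A Liouville theorem

Let $H=\{x_n>0\}$ and write $x=(x',x_n)$. Let $\mathcal H$ be the class of upper semicontinuous functions $v$ on $\overline H$ such that $|v|\le C\langle x\rangle^{1+\alpha}$ for some $C$, and $(x_n)_+^{s-1}v$ is $L$-harmonic in $H$. Let $\mathcal N$ consist of those $v\in\mathcal H$ that satisfy the one-sided Neumann condition:

> **(N)** If $\psi$ is smooth and $v-\psi$ has a local maximum in $\overline H$ at $x_0\in\partial H$, then $\partial_n\psi(x_0)\ge0$.

Both classes are invariant under horizontal translations and under adding affine functions of $x'$. The class $\mathcal H$ is closed under sums. Condition (N) is not obviously additive, so we convert it into an integral inequality.

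Put $Q(x')=\langle x'\rangle^{1+\beta}-1$, so that $[Q]<\infty$. Let $f:[0,\infty)\to\mathbb R$ be continuous on $(0,\infty)$, with $|f|\le C\langle t\rangle^{1+\alpha}$. For $t<r$ define
$$I_rf(t)=\frac{\sin\pi s}{\pi}\int_r^\infty\frac{f(\tau)-f(0)}{\tau(\tau-t)(\tau-r)^s}\,d\tau .$$
The integral converges because $\alpha<s$.

**Lemma 4.** *There is $C_0$ with the following property. Let $v\in\mathcal H$, let $\eta,r>0$, and let $f$ be as above. If $v\le\eta Q(x')+f(x_n)$ on $\{x_n=0\}\cup\{x_n\ge r\}$, then*
$$v(x',t)\le\eta Q(x')+f(0)+t(r-t)^s\big(I_rf(t)+C_0\eta\big)\qquad(0\le t<r).\tag{3.1}$$

*Proof.* Define
$$G(t)=\begin{cases}0,&t\le0,\\ (t(r-t))^s\big(I_rf(t)+C_0\eta\big),&0<t<r,\\ t^{s-1}(f(t)-f(0)),&t\ge r.\end{cases}$$
By (F3), $G$ is continuous and $L[G(x_n)]=c_Kc_sC_0\eta$ in the slab $0<x_n<r$.

The function $v-\eta Q-f(0)-x_n^{1-s}G(x_n)$ is upper semicontinuous on $\overline H$ and nonpositive outside the slab. In the slab it tends to $-\infty$ as $|x'|\to\infty$. If (3.1) fails, it therefore attains a maximum $\mu>0$ at a point $x$ of the slab. Then
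$$\Phi=(x_n)_+^{s-1}\big(\eta Q+f(0)+\mu\big)+G(x_n)$$
lies above $(x_n)_+^{s-1}v$ in $\mathbb R^n$ and touches it at $x$. By (2.1), $L\Phi(x)\le0$. But Lemma 3(b) gives $L\Phi(x)\ge(c_Kc_sC_0-C[Q])\eta$, which is positive for large $C_0$. ∎

Consider the horizontal sup-convolution
$$v^\eta(x',t)=\max_{h\in\mathbb R^{n-1}}\{v(x'+h,t)-\eta Q(h)\}.$$
Suppose $v$ is upper semicontinuous on $\overline H$, continuous in $H$, and $O(\langle x\rangle^{1+\alpha})$. The maximizing $h$ stay locally bounded, so $v^\eta$ has the same three properties. They tend to $0$ as $\eta\to\infty$, so $v^\eta\downarrow v$.

**Lemma 5.** *Let $V=v_1+\dots+v_N$ with $v_i\in\mathcal N$. Let $\eta,r>0$ and $F=V^\eta(0,\cdot)$. Then*
$$I_rF(0)\ge-C_0\eta.\tag{3.2}$$
*Consequently,*
$$\sup_{\overline H}V=\sup_{\{x_n\ge r\}}V\quad\text{for every }r>0.\tag{3.3}$$

*Proof.* *One summand.* Apply Lemma 4 with $f=F$. The right side of (3.1) is smooth. It touches $V$ from above at a boundary point where the maximum defining $F(0)$ is attained. Its normal derivative there is $r^s(I_rF(0)+C_0\eta)$, so (N) gives (3.2).

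*Several summands.* For $j\ge1$, let $V_j=\sum_i(v_i)^j$ be the sum of the sup-convolutions with parameter $j$, and let $F_j=(V_j)^\eta(0,\cdot)$. If $h$ attains the maximum defining $F_j(0)$, then
$$F_j(t)-F_j(0)\ge\sum_i\big((v_i)^j(h,t)-(v_i)^j(h,0)\big).$$
The case of one summand, applied to translates of the $v_i$, gives $I_\varrho F_j(0)\ge-NC_0j$ for every $\varrho>0$. It follows that
$$\limsup_{t\downarrow0}\frac{F_j(t)-F_j(0)}t\ge0.\tag{3.4}$$
Indeed, otherwise $I_\varrho F_j(0)\le C-c\varrho^{-s}\to-\infty$ as $\varrho\to0$.

Next, for any horizontal vectors $h_i$, the function $\sum_i\big(v_i(\cdot+h_i)-jQ(h_i)\big)$ belongs to $\mathcal H$ and lies below $\eta Q+F_j(x_n)$. Apply Lemma 4 to it, and take the supremum over the $h_i$ and $x'$. This gives
$$F_j(t)-F_j(0)\le t(r-t)^s\big(I_rF_j(t)+C_0\eta\big).$$
By (3.4), $I_rF_j(0)\ge-C_0\eta$, and this bound does not depend on $j$. The upper semicontinuous functions $V_j$ decrease to $V$. For fixed $t$, the maxima defining $F_j(t)$ are attained in a fixed compact set. Hence $F_j\downarrow F$ pointwise, and (3.2) follows by dominated convergence.

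*Proof of (3.3).* Suppose $V\le\sigma$ on $\{x_n\ge r\}$. Then $F\le\sigma$ on $[r,\infty)$, so (3.2) gives
$$V(x',0)-\eta Q(x')\le F(0)\le\sigma+C_r\eta.$$
Letting $\eta\to0$ gives $V\le\sigma$ on $\partial H$. Lemma 4 with $f\equiv\sigma$ and $\eta\to0$ then gives $V\le\sigma$ in the slab. ∎

Write $\Delta_hv=v(\cdot+h)-v$.

**Proposition 6.** *Let $\underline v\le\overline v$ on $\overline H$, with $\overline v\in\mathcal N$, $-\underline v\in\mathcal N$, and $\overline v=\underline v=v$ in $H$. Suppose that for every horizontal $h$,*
$$|\Delta_h^2v|\le C_h(1+x_n)^{1+\alpha}\quad\text{in }H.\tag{3.5}$$
*Then $\overline v=\underline v$ on $\overline H$, and this function is an affine function of $x'$ alone.*

*Proof.* By (3.3), $\overline v-\underline v\le0$. So $v$ extends continuously to $\overline H$, and $\pm v\in\mathcal N$. In particular, Lemma 5 applies to $\pm\Delta_h^kv$ for every $k$.

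*The function $v$ is affine in $x'$.* Fix a horizontal $h$. Suppose $W=\Delta_h^kv$ satisfies $|W|\le C(1+x_n)^\sigma$, with $0\le\sigma\le1+\alpha$. For $t=x_n\ge1+4|h|$, the function
$$y\mapsto(1+y_n)_+^{s-1}W(x+ty)$$
is $L$-harmonic in $B_1$ and bounded by $Ct^\sigma(1+y_n)_+^{s-1}\langle y\rangle^{1+\alpha}$. Apply (F2) at the points $0$ and $h/t$. We obtain $|\Delta_hW|\le C(1+x_n)^{\sigma-s}$, and this bound is trivial for smaller $x_n$.

Starting from (3.5), finitely many such steps make the exponent negative. Then (3.3), with $r\to\infty$, gives $\Delta_h^kv\equiv0$ for some $k$. Thus $v(x+jh)$ is a polynomial in $j\in\mathbb Z$. It grows less than quadratically, so $\Delta_h^2v=0$. Since $h$ is arbitrary and $v$ is continuous,
$$v=a(x_n)+q(x_n)\cdot x'.$$

*The coefficients are constant.* Suppose both $f(x_n)$ and $-f(x_n)$ are finite sums of elements of $\mathcal N$. Letting $\eta\to0$ in (3.1) and (3.2) gives
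$$f(t)-f(0)=t(r-t)^sI_rf(t),\qquad I_rf(0)=0.$$
For $\tau\ge r\ge2t$ we have $\big|\frac{(r-t)^s}{\tau-t}-\frac{r^s}\tau\big|\le Ctr^{s-1}/\tau$. Therefore, for large $r$,
$$|f(t)-f(0)|=t\,\big|(r-t)^sI_rf(t)-r^sI_rf(0)\big|\le Ct^2r^{\alpha-1}.$$
Letting $r\to\infty$ shows that $f$ is constant. Apply this first to $q_i=\Delta_{e_i}v$, and then to $a=v-q\cdot x'$. ∎

## 4. Proof of Theorem 2

Let $r_0=1/16$. Call a pair $(z,r)$ *admissible* if
$$z\in\Gamma,\qquad 0<r\le r_0,\qquad |z|\le\tfrac14+\sqrt r.$$
Call it *good* if $u$ is within $r^{1+\alpha}$ of $p\cdot(x-z)$ in $B_r(z)$, for some slope $p$ with $m(p)=1$.

Suppose $(z,R)$ is good, with slope $p_R$, for all $R\in[r,r_0]$. Since $p\cdot y=(p\cdot y)_+-(-p\cdot y)_+$, any two vectors $p,\tilde p$ satisfy
$$R\,|p-\tilde p|\le2\sup_{y\in B_R}|(p\cdot y)_+-(\tilde p\cdot y)_+|.\tag{4.1}$$
Hence $|p_R-p_{R'}|\le CR^\alpha$ for $R\le R'\le2R$. Summing over dyadic scales gives $|p_R-p_r|\le CR^\alpha$. Consequently,
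$$u\text{ is within }C(r+|x-z|)^{1+\alpha}\text{ of }p_r\cdot(x-z)\text{ in }B_{r_0}(z).\tag{4.2}$$

**Proposition 7.** *Under the hypotheses of Theorem 2, if $\varepsilon$ is small enough, every admissible pair is good.*

*Proof.* Suppose there is a sequence of counterexamples with $\varepsilon\to0$. We pass to subsequences freely.

**Step 1: choice of scale.** Admissible pairs with $r^{1+\alpha}\ge2\varepsilon$ are good, because $|p\cdot z|\le\varepsilon$ on $\Gamma\cap B_1$. For the $k$-th counterexample $u$, choose a bad admissible pair $(z_k,r_k)$ whose radius exceeds half the supremum of the bad radii. Then $r_k\to0$. Since $4/3<\sqrt2$,
$$(z,R)\text{ is admissible and good if }z\in\Gamma,\quad|z-z_k|\le\tfrac13\sqrt{r_k},\quad2r_k\le R\le r_0.\tag{4.3}$$

Put $u_k=u_{z_k,r_k}$, $\varepsilon_k=r_k^\alpha$ and $D_k=B_{r_0/r_k}$. By (4.2), there are $p_k$ with $m(p_k)=1$ such that
$$u_k\text{ is within }C\varepsilon_k\langle x\rangle^{1+\alpha}\text{ of }p_k\cdot x\text{ in }D_k.\tag{4.4}$$
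From now on let $p=\lim p_k$, $\omega=\nabla m(p)$ and $H=\{p\cdot x>0\}$. Let $P_k=\overline{\{u_k>0\}}\cap D_k$. On bounded sets, (4.4) gives
$$\{p\cdot x>o(1)\}\subset\{u_k>0\}\subset\{p\cdot x>-o(1)\}.$$
In particular, every point of $\partial H$ is a limit of points of $\Gamma(u_k)$. We also have the following.

> **(★)** Fix $x_0\in\partial H$ and $\varrho>0$, and let $k$ be large. If $\phi$ increases in the direction $p$ and $\phi\le u_k^{1/s}$ on $P_k\cap B_{2\varrho}(x_0)$, then $\phi_+\le u_k^{1/s}$ in $B_\varrho(x_0)$.

Indeed, moving in the direction $p$ from a point of $B_\varrho(x_0)\setminus P_k$, we meet $\Gamma(u_k)$ inside $B_{2\varrho}(x_0)$, and $\phi\le0$ there.

**Step 2: the interior limit.** Define
$$w_k=\frac{u_k-(p_k\cdot x)_+^s}{\varepsilon_k}\ \text{ in }\mathbb R^n,\qquad v_k=\frac{u_k^{1/s}-p_k\cdot x}{\varepsilon_k}\ \text{ on }P_k .$$
By (4.4), $|v_k|\le C\langle x\rangle^{1+\alpha}$. By (4.4), (2.3) and $\|u\|_*\le M$,
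$$|w_k|\le C|p_k\cdot x|^{s-1}\langle x\rangle^{1+\alpha}\ \text{ in }D_k,\qquad\int_{\mathbb R^n\setminus D_k}\frac{|w_k|}{|x|^{n+2s}}\le Cr_k^{s-\alpha}\to0.\tag{4.5}$$
Since $\alpha<s$, the norms $\|w_k\|_*$ are bounded.

Near any compact subset of $H$, $w_k$ is $L$-harmonic for large $k$. By (F2), $w_k\to w$ locally uniformly in $H$. Outside $\overline H$ we have $w_k\to0$ pointwise, and we set $w=0$ there. By (4.5) and Vitali's theorem, $\|w_k-w\|_*\to0$. So $w$ is $L$-harmonic in $H$. Since $u_k=(p_k\cdot x+\varepsilon_kv_k)^s$ on $P_k$, we get $v_k\to v$ locally uniformly in $H$, where
$$w=s(p\cdot x)_+^{s-1}v.$$

For $x\in\overline H$, define the half-relaxed limits
$$\overline v(x)=\limsup_{k\to\infty,\ P_k\ni y\to x}v_k(y),\qquad\underline v(x)=\liminf_{k\to\infty,\ P_k\ni y\to x}v_k(y).$$
The functions $\overline v$ and $-\underline v$ are upper semicontinuous and $O(\langle x\rangle^{1+\alpha})$. Moreover, $\overline v=\underline v=v$ in $H$.

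Let $y\in\partial H$ and $R\ge2$, and choose $y_k\in\Gamma(u_k)$ with $y_k\to y$. For large $k$, (4.3) shows that $v_k$ differs from an affine function by at most $R^{1+\alpha}$ on $P_k\cap B_R(y_k)$. Second differences annihilate affine functions. So for $h$ parallel to $\partial H$,
$$|\Delta_h^2v(x)|\le C_h(1+p\cdot x)^{1+\alpha}\quad\text{in }H.\tag{4.6}$$

**Step 3: the boundary condition.** We claim that if $\psi$ is smooth and $\overline v-\psi$ has a local maximum at $x_0\in\partial H$, then $\omega\cdot\nabla\psi(x_0)\ge0$.

Suppose $\omega\cdot\nabla\psi(x_0)<0$. Add to $\psi$ a constant and $\eta\,p\cdot x+|x-x_0|^2$, with $\eta>0$ small enough to preserve this inequality. After a cutoff, we may assume that $\psi\in C_c^\infty$, that $\psi(x_0)=\overline v(x_0)$, and that for some $\varrho>0$,
$$\psi-\overline v\ge\eta\,p\cdot x+|x-x_0|^2\quad\text{on }\overline H\cap\overline B_{2\varrho}(x_0).\tag{4.7}$$
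Let $c_k$ be the maximum of $v_k-\psi$ on $P_k\cap\overline B_{2\varrho}(x_0)$, attained at $x_k$. Along a subsequence, $x_k\to x_0$ and $c_k\to0$. Set
$$\phi_k=p_k\cdot x+\varepsilon_k(\psi+c_k).$$
Then $(\phi_k)_+^s\ge u_k$ in $B_\varrho(x_0)$, and $\phi_k(x_k)=u_k^{1/s}(x_k)$. For large $k$,
$$m(\nabla\phi_k(x_k))=1+\varepsilon_k\,\omega\cdot\nabla\psi(x_0)+o(\varepsilon_k)<1.$$
The free boundary condition therefore excludes $x_k\in\Gamma(u_k)$. So $u_k(x_k)>0$.

Let $g_k=((\phi_k)_+^s-u_k)/\varepsilon_k$. Since $[\phi_k]=\varepsilon_k[\psi]$, formulas (2.1), (2.2) and Lemma 3(a) give
$$\int g_k(y)K(y-x_k)\,dy\le C.$$
The part of this integral outside $B_\varrho(x_0)$ is bounded, because $\|g_k\|_*\le C$ by (2.3) and (4.5). Inside that ball, $g_k\ge0$. In $H$ we have $g_k\to s(p\cdot y)^{s-1}(\psi-v)$. Fatou's lemma and (4.7) now give
$$\eta\int_{H\cap B_\varrho(x_0)}\frac{(p\cdot y)^s}{|y-x_0|^{n+2s}}\,dy<\infty.$$
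This is false, since the integrand is homogeneous of degree $-n-s$ about $x_0$. The claim follows.

The claim also holds for $-\underline v$. The proof is the same with the inequalities reversed, using (★) to obtain $(\phi_k)_+^s\le u_k$ in $B_\varrho(x_0)$.

**Step 4: contradiction.** Euler's identity gives $p\cdot\omega=2s$. So there is an invertible linear map $T$ with $p\cdot Tx=x_n$ and $Te_n=\omega/(2s)$. The kernel $K(T\,\cdot)$ is again even, homogeneous and comparable to $|h|^{-n-2s}$. By Steps 2 and 3, Proposition 6 applies with this kernel to $\overline v\circ T$ and $\underline v\circ T$. Since $v_k(0)=0$, it gives
$$\overline v=\underline v=q\cdot x,\qquad\text{with }q\cdot\omega=0.$$
By the definition of these limits, $\sup_{P_k\cap B_2}|v_k-q\cdot x|\to0$.

We have $m(p_k+\varepsilon_kq)=1+o(\varepsilon_k)$. By homogeneity, there is $\tilde p_k=p_k+\varepsilon_kq+o(\varepsilon_k)$ with $m(\tilde p_k)=1$. For large $k$,
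$$|u_k^{1/s}-\tilde p_k\cdot x|\le\varepsilon_k\quad\text{on }P_k\cap B_2.$$
By (★), $u_k$ is within $\varepsilon_k$ of $\tilde p_k\cdot x$ in $B_1$. So $(z_k,r_k)$ is good, a contradiction. ∎

*Proof of Theorem 2.* Let $z\in\Gamma\cap B_{1/4}$. By Proposition 7, we may let $r\to0$ in (4.2). We obtain $p_z$ with $m(p_z)=1$ such that
$$u\text{ is within }C|x-z|^{1+\alpha}\text{ of }p_z\cdot(x-z)\text{ in }B_{r_0}(z).\tag{4.8}$$
Let $\tilde z$ be another such point, with $|\tilde z-z|<r_0/2$. Evaluate (4.8) at and near $\tilde z$, and then compare the two expansions using (4.1). This gives
$$|p_z\cdot(\tilde z-z)|\le C|\tilde z-z|^{1+\alpha},\qquad|p_z-p_{\tilde z}|\le C|\tilde z-z|^\alpha.\tag{4.9}$$

Choose coordinates in which $p_0$ points along $e_n$, and take a small cylinder centered at $0$. By (4.8), $u$ vanishes on its bottom and is positive on its top. So every vertical segment meets $\Gamma$. By (4.9) it does so only once, and $\Gamma$ is a $C^{1,\alpha}$ graph with inner normal $\nu_z=p_z/|p_z|$.

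It remains to estimate $\Theta=u/d^s$. Let $x\in\{u>0\}$ be close to $0$, let $r=d(x)$, and let $z$ be a nearest point of $\Gamma$. Then $x=z+r\nu_z$. The function
$$g(y)=r^{-s}u(x+ry)-|p_z|^s(1+\nu_z\cdot y)_+^s$$
is $L$-harmonic in $B_1$. As in (4.5), formulas (4.8) and (2.3) give $\|g\|_{L^\infty(B_{1/2})}+\|g\|_*\le Cr^\alpha$. By (F2), $\|g\|_{C^s(B_{1/4})}\le Cr^\alpha$.

Almost everywhere in $\{u>0\}$, $\nabla d$ is the normal at the nearest point. So by (4.9), the function $r^{-1}d(x+ry)-(1+\nu_z\cdot y)$, which vanishes at $y=0$, has Lipschitz norm at most $Cr^\alpha$ in $B_{1/4}$. Taking the quotient,
$$\big\|\Theta(x+r\,\cdot)-|p_z|^s\big\|_{C^s(B_{1/4})}\le Cr^\alpha.\tag{4.10}$$
This gives $|\Theta(x)-\Theta(\tilde x)|\le C|x-\tilde x|^\alpha$ when $|x-\tilde x|<r/4$. Otherwise $d(x)+d(\tilde x)\le9|x-\tilde x|$, and the same bound follows from (4.10) at both points together with (4.9). ∎

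## 5. Proof of Theorem 1

We quote the basic estimates for minimizers from [RW2, Theorem 1.5 and §4]. They are also the starting point of [RW1].

**(M)** Minimizers are continuous. If $u$ is a minimizer in $B_2$ and $0\in\Gamma$, then $\|u\|_{C^s(B_{1/2})}\le C$, and $\sup_{B_r}u\ge cr^s$ for $0<r<1$. The constants depend only on $n,s,\lambda,\Lambda$.

Small variations in (1.1) show that $\mathcal E(u,\zeta)\le0$ for $\zeta\ge0$, and that $u$ is $L$-harmonic in $\{u>0\}\cap\Omega$.

In the setting of (M), $c\le u\le C$ on some ball $B\subset B_{1/2}$ of universal radius. Test $Lu=0$ with a standard bump function $\zeta\ge0$ supported in $B$. Since $L\zeta\le-c\langle x\rangle^{-n-2s}$ outside $B$, we get
$$c\le\|u\|_*\le M,\qquad M=M(n,s,\lambda,\Lambda).\tag{5.1}$$

In this section, *convergence* means convergence both locally uniformly and in $\|\cdot\|_*$. Let $\mathcal G$ be the set of limits of sequences $u_k$, where $u_k$ is a minimizer in $B_{2R_k}$ and $R_k\to\infty$. This set is closed under rescalings and under convergence.

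If $0\in\Gamma(u_k)$ for such a sequence, apply (M) and (5.1) to $(u_k)_{0,R_k}$. It follows that a subsequence converges to some $u\in\mathcal G$ with $[u]_{C^s(\mathbb R^n)}\le C$. Moreover, $\sup_{B_r(z)}u\ge cr^s$ for all $r>0$ whenever $z$ is a limit of points of $\Gamma(u_k)$.

**Lemma 8.** *If $p\ne0$ and $U=(p\cdot x)_+^s\in\mathcal G$, then $m(p)=1$.*

*Proof.* *First, $U$ satisfies (1.1).* Let minimizers $u_k$ converge to $U$. Take a smooth cutoff $\chi$ equal to $1$ on an open ball $B\supset\operatorname{supp}\zeta$. Take a second cutoff $\tilde\chi\ge0$ equal to $1$ on $\operatorname{supp}\chi$. For bounded $\xi\in H^s$ supported in $\operatorname{supp}\chi$, the functions $\|\xi\|_\infty\tilde\chi\pm\xi$ are nonnegative. Hence
$$|\mathcal E(u_k,\xi)|\le\|\xi\|_\infty\Big|\int u_kL\tilde\chi\Big|\le C\|\xi\|_\infty.$$
With $g=u_k-u_j$, it follows that as $j,k\to\infty$,
$$\mathcal E(\chi g,\chi g)=\mathcal E(g,\chi^2g)+\iint g(x)g(y)(\chi(x)-\chi(y))^2K(x-y)\,dx\,dy\to0.$$
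So $\chi(U-u_k)\to0$ in $H^s$ and uniformly. Use $\zeta+\chi(U-u_k)$ in (1.1) for $u_k$, and note that $\mathbf 1_{\{U>0\}}\le\liminf\mathbf 1_{\{u_k>0\}}$. In the limit we get (1.1) for $U$, up to an error $|\operatorname{supp}\chi\setminus B|$. This error can be made arbitrarily small.

*Next we compute the first variation.* Fix $0\le\psi\in C_c^\infty$ with $\psi(0)>0$. For small $t\neq0$, set $\phi=p\cdot x+t\psi$ and $\zeta=\phi_+^s-U$. Then
$$2\mathcal E(U,\zeta)+\mathcal E(\zeta,\zeta)=\int\zeta\,\big(LU+L(\phi_+^s)\big).\tag{5.2}$$
This is clear if $K$ is cut off near the origin. The cutoff can be removed by dominated convergence: by scaling and Lemma 3(a), the integrals defining $LU$ and $L(\phi_+^s)$ converge absolutely, with the locally integrable bound $C(1+|p\cdot x|^{-s}+|\phi|^{-s})$. The same bound shows that $\zeta\in H^s$.

By (2.3), $\|\zeta\|_{L^1}=O(|t|)$. Let $Z$ be the layer where $\phi$ and $p\cdot x$ have opposite signs, so that $|Z|\ge c|t|$. By (2.2) and Lemma 3(a), up to an error $O(t^2)$ the right side of (5.2) equals
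$$-\frac{m(p)}\gamma\int_Z|\phi|^s|p\cdot x|^{-s}\quad\text{if }t>0,\qquad\frac1\gamma\int_Zm(\nabla\phi)\,|p\cdot x|^s|\phi|^{-s}\quad\text{if }t<0.$$
On a line parallel to $p$, use the coordinate $\tau=p\cdot x$. The layer is the interval between $0$ and the zero $a$ of $\phi$, and $|\phi|=(1+O(t))|\tau-a|$ there. Over this interval, both $|\tau-a|^s|\tau|^{-s}$ and $|\tau|^s|\tau-a|^{-s}$ have integral $\gamma|a|$. The volume term in (1.1) is $\operatorname{sgn}(t)|Z|$. Thus (1.1) reads
$$\operatorname{sgn}(t)\big(1-m(p)+o(1)\big)|Z|\ge0\qquad(t\to0).$$
Using both signs of $t$ gives $m(p)=1$. ∎

**Lemma 9.** *Let $u\in\mathcal G$ with $[u]_{C^s(\mathbb R^n)}<\infty$. Let $p\neq0$, $U=(p\cdot x)_+^s$ and $H=\{p\cdot x>0\}$. Suppose that one of the following holds:*

*(i) $u$ is $L$-harmonic in $H$, and $a=\inf_Hu/U$;*

*(ii) $u\not\equiv0$ vanishes outside $H$, and $a=\sup_Hu/U$.*

*Then some rescalings $u_{z_k,r_k}$ with $z_k\in\partial H$ converge to $aU$. In particular, if $a>0$, then $a^2m(p)=1$.*

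*Proof.* In case (ii), $0<a<\infty$ by the $C^s$ bound. Put $\nu=p/|p|$. Choose points $z_k+r_k\nu$, with $z_k\in\partial H$ and $r_k>0$, along which $u/U\to a$.

The functions $u_{z_k,r_k}$ all have the same $C^s$ seminorm, and their values at $\nu$ tend to $aU(\nu)$. So a subsequence converges to some $u_\infty\in\mathcal G$. This limit lies on one side of $aU$ in all of $\mathbb R^n$, and equals it at $\nu$. It is $L$-harmonic near $\nu$: by hypothesis in case (i), and because $u_\infty(\nu)>0$ in case (ii). Since $LU(\nu)=0$, (2.1) forces $u_\infty\equiv aU$. The last statement is Lemma 8. ∎

**Minimizers are viscosity solutions.** Let $\phi_+^s$ touch a minimizer $u$ at $z\in\Gamma$, with $\phi(z)=0$ and $p=\nabla\phi(z)\neq0$. Let $u_0\in\mathcal G$ be a limit of $u_{z,r}$ along a sequence $r\to0$, and let $U=(p\cdot x)_+^s$.

If the contact is from below, then $u_0\ge U$. So $u_0$ is positive, hence $L$-harmonic, in $\{p\cdot x>0\}$. Lemma 9(i) applies with $a\ge1$ and gives $m(p)\le1$. If the contact is from above, then $0\not\equiv u_0\le U$. Lemma 9(ii) applies with $0<a\le1$ and gives $m(p)\ge1$.

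**A flat free boundary gives a flat solution.** Given $\varepsilon>0$, we claim that (1.2) with $\delta$ small implies that $u_{0,\sqrt\delta}$ is within $\varepsilon$ of $p\cdot x$ in $B_1$, for some $p$ with $m(p)=1$.

Otherwise, take counterexamples with $\delta_k\to0$ and $\nu_k\to\nu$, and let $u_k$ be their rescalings. In $B_{1/\sqrt{\delta_k}}$, the function $u_k$ vanishes where $x\cdot\nu_k\le-\sqrt{\delta_k}$ and is positive where $x\cdot\nu_k>\sqrt{\delta_k}$. Let $p$ be the positive multiple of $\nu$ with $m(p)=1$, and define $U$ and $H$ as in Lemma 9.

A subsequence converges to some $u_0\in\mathcal G$ with finite $C^s$ seminorm. This limit vanishes outside $H$, is $L$-harmonic in $H$, and satisfies $\sup_{B_r(z)}u_0\ge cr^s$ for all $z\in\partial H$ and $r>0$. Both cases of Lemma 9 apply, and the last property excludes $a=0$. Hence
$$\inf_Hu_0/U=\sup_Hu_0/U=1.$$
So $u_k^{1/s}\to(p\cdot x)_+$ uniformly in $B_1$. Also, for large $k$, $u_k=0$ in $B_1\cap\{p\cdot x\le-\varepsilon/2\}$. Together these show that $u_k$ is within $\varepsilon$ of $p\cdot x$ in $B_1$, a contradiction.

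**Conclusion.** Let $\varepsilon$ be given by Theorem 2 for the exponent $s/2$ and the constant $M$ in (5.1). Choose $\delta=\delta(n,s,K)$ by the claim. Theorem 2 then applies to $u_{0,\sqrt\delta}$. Scaling back and using $\|u\|_*\ge c$ proves Theorem 1 for $\alpha\le s/2$.

Now let $s/2<\alpha<s$. By (4.8) at $z=0$, with exponent $s/2$, the rescaling $u_{0,r\sqrt\delta}$ is within $Cr^{s/2}$ of $p_0\cdot x$ in $B_1$ for $r\le r_0$. It also satisfies (5.1). For a small $r=r(n,s,K,\alpha)$, Theorem 2 applies to it with exponent $\alpha$. Scaling back completes the proof. ∎

## References

[B] C. Bucur, *Some observations on the Green function for the ball in the fractional Laplace framework*, Commun. Pure Appl. Anal. 15 (2016); arXiv:1502.06468.

[BRW] B. Barrios, X. Ros-Oton, M. Weidner, *Higher regularity in nonlocal free boundary problems*, arXiv:2507.20581.

[CIL] M. Crandall, H. Ishii, P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

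[CRS] L. Caffarelli, J.-M. Roquejoffre, Y. Sire, *Variational problems with free boundaries for the fractional Laplacian*, J. Eur. Math. Soc. 12 (2010).

[D] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011).

[DR] D. De Silva, J.-M. Roquejoffre, *Regularity in a one-phase free boundary problem for the fractional Laplacian*, Ann. Inst. H. Poincaré Anal. Non Linéaire 29 (2012); arXiv:1102.3086.

[DSS] D. De Silva, O. Savin, Y. Sire, *A one-phase problem for the fractional Laplacian: regularity of flat free boundaries*, Bull. Inst. Math. Acad. Sin. 9 (2014); arXiv:1401.6443.

[FR] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Progress in Mathematics 350, Birkhäuser, 2024; arXiv:2411.12455.

[L] R. Lyu, *$C^\infty$ regularity for the free boundary of one-phase fractional Laplacian problem*, arXiv:2509.00609.

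[RS] X. Ros-Oton, J. Serra, *Regularity theory for general stable operators*, J. Differential Equations 260 (2016); arXiv:1412.3892.

[RW1] X. Ros-Oton, M. Weidner, *Improvement of flatness for nonlocal free boundary problems*, arXiv:2404.15975.

[RW2] X. Ros-Oton, M. Weidner, *Optimal regularity for nonlocal elliptic equations and free boundary problems*, arXiv:2403.07793.

[RW3] X. Ros-Oton, M. Weidner, *Regularity for nonlocal equations with local Neumann boundary conditions*, arXiv:2403.17723.
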